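# Restricted invertibility by subtracting or deleting

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a half-page proof of the restricted invertibility theorem of Naor and Youssef, with the explicit constant $\sqrt e$. Take the Gram matrix of a set of columns of maximal volume and visit each index once. Either subtract a fixed number from its diagonal entry or delete its row and column, whichever leaves the larger determinant. The surviving indices contain the required set.

## 1. The theorem and earlier proofs

Let $A$ be a real $n\times m$ matrix with columns $a_1,\dots,a_m$ and singular values $s_1\ge\dots\ge s_m\ge0$. Put
$$
G=A^{\mathsf T}A,\qquad T_r=\sum_{i=r}^m s_i^2 .
$$
For $\sigma\subseteq\{1,\dots,m\}$, let $A_\sigma$ be the corresponding column submatrix of $A$, and let $G_\sigma=A_\sigma^{\mathsf T}A_\sigma$ be the corresponding principal submatrix of $G$. Thus $s_{\min}(A_\sigma)^2=\lambda_{\min}(G_\sigma)$. When this number is positive, $A$ is injective on $\mathbb R^\sigma$, and its inverse on $A(\mathbb R^\sigma)$ has norm $\|A_\sigma^{-1}\|=1/s_{\min}(A_\sigma)$.

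**Theorem 1.** *If $1\le k\le r\le\operatorname{rank}A$, there is a set $\sigma$ of size $k$ such that*
$$
s_{\min}(A_\sigma)^2\ \ge\ \frac1e\cdot\frac{r-k+1}{r}\cdot\frac{T_r}{m}.
$$

For $k<\operatorname{rank}A$, choosing the best $r$ gives
$$
\|A_\sigma^{-1}\|\ \le\ \sqrt e\,\min_{k<r\le \operatorname{rank}A}\sqrt{\frac{mr}{(r-k)\sum_{i=r}^m s_i^2}} .
$$
This is the main theorem of Naor and Youssef [7, Theorem 6], with $\sqrt e$ in place of their unspecified universal constant.

### Previous work

Restricted invertibility was discovered by Bourgain and Tzafriri [1] and extended by Vershynin [2]. Write $\rho=\|A\|_F^2/s_1^2$ for the stable rank. Spielman and Srivastava [3] proved that for $k\le\rho$ some set of size $k$ satisfies
$$
s_{\min}(A_\sigma)^2\ge\bigl(1-\sqrt{k/\rho}\,\bigr)^2\,\frac{\|A\|_F^2}{m}. \tag{1}
$$
They used the barrier method, which Youssef [4] extended to weighted columns. Marcus, Spielman and Srivastava [5] replaced $\rho$ by the Schatten 4-norm stable rank, using interlacing polynomials. Ravichandran [6] and Xie [8] obtained further bounds by that method.

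Naor and Youssef first select $r$ columns of maximal volume. They then pass to $k$ columns by an argument modelled on Giannopoulos [9]. This step uses the Sauer–Shelah lemma, the little Grothendieck inequality, Pietsch domination and two nested inductions.

The shortest route I know from earlier results is to truncate the singular values and quote (1). I record it for comparison only. Let $k<r$, and choose a contraction $C$ such that $CA$ has singular values $\min(s_i,s_r)$. Put $S=\|CA\|_F^2=(r-1)s_r^2+T_r$, so that $S\ge rs_r^2$. Applying (1) to $CA$ gives
$$
m\,s_{\min}(A_\sigma)^2\ge\bigl(\sqrt S-\sqrt k\,s_r\bigr)^2\ge\frac{(S-ks_r^2)^2}{4S}\ge\frac{r-k}{4r}\,T_r .
$$
This leaves all the difficulty in (1). Its proof in [3] controls a resolvent potential under rank-one updates and shifts of a barrier. Its proof in [5] needs interlacing families and bounds on the roots of expected characteristic polynomials.

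### What is new

The contribution is the proof. I keep Naor and Youssef's idea of starting from columns of maximal volume. Everything after that is replaced by Lemma 2, which uses only the linearity of the determinant in one row and Sylvester's criterion. To my knowledge this argument is new.

Section 2 is the entire proof. It quotes no selection or factorization theorem, and it uses no matrix inverse, barrier estimate or real-rooted polynomial. It also covers the endpoint $k=r$, and its constant is better than the $1/4$ obtained above.

Section 3 gives some by-products, including an answer to a question posed in [7].

## 2. The proof

We write $M\succ N$ if $M-N$ is positive definite. The empty matrix counts as positive definite and has determinant $1$.

**Lemma 2 (subtract or delete).** *Let $M$ be a positive definite $r\times r$ matrix and let $t>0$. Then $M$ has a principal submatrix $M_\sigma$, possibly empty, such that*
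$$
M_\sigma\succ tI\qquad\text{and}\qquad \det M\le(1+t)^r\det M_\sigma .
$$

*Proof.* Start with $N=M$ and visit each of the $r$ indices once. At index $j$, let $N'$ be $N$ with $t$ subtracted from the $(j,j)$ entry, and let $N''$ be $N$ with row and column $j$ deleted. By linearity of the determinant in row $j$,
$$
\det N=\det N'+t\det N''\le(1+t)\max\{\det N',\det N''\}.
$$
Replace $N$ by whichever of $N'$ and $N''$ has the larger determinant, breaking ties arbitrarily.

This keeps $N$ positive definite. Indeed, $N''$ is a principal submatrix of $N$, so $N''\succ0$. If we choose $N'$, then $\det N'\ge\det N''>0$, so $N'\succ0$ by Sylvester's criterion with the index $j$ listed last.

At the end, $N=M_\sigma-tI$, where $\sigma$ is the set of indices not deleted. Hence $M_\sigma\succ tI$ and
$$
\det M\le(1+t)^r\det(M_\sigma-tI)\le(1+t)^r\det M_\sigma. \qquad\blacksquare
$$

**Proof of Theorem 1.** Scale $A$ so that $T_r=em$, and put $t=(r-k+1)/r$. It suffices to find $\sigma$ with $|\sigma|\ge k$ and $G_\sigma\succ tI$, since the latter property passes to subsets.

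Every orthogonal projection $P$ of rank less than $r$ satisfies the Eckart–Young inequality
$$
\sum_{i=1}^m\|a_i-Pa_i\|^2=\|A\|_F^2-\|PA\|_F^2\ \ge\ T_r. \tag{2}
$$
To see this, write $\|PA\|_F^2=\sum_i s_i^2\|Pu_i\|^2$, where the $u_i$ are orthonormal left singular vectors. The numbers $\|Pu_i\|^2$ lie in $[0,1]$ and sum to at most $r-1$, so $\|PA\|_F^2\le s_1^2+\dots+s_{r-1}^2$.

By (2), given fewer than $r$ columns, some other column has squared distance at least $T_r/m=e$ from their span. Adding a column multiplies the Gram determinant by this squared distance (volume is base times height). The numbers $V_j=\max_{|\tau|=j}\det G_\tau$ therefore satisfy
$$
V_0=1,\qquad V_{j+1}\ge e\,V_j\quad(0\le j<r). \tag{3}
$$

Apply Lemma 2 to an $r\times r$ principal submatrix of $G$ with determinant $V_r$. We obtain a set $\sigma$, of some size $\ell\le r$, with $G_\sigma\succ tI$. By (3) and the lemma,
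$$
e^{r-\ell}\,V_\ell\ \le\ V_r\ \le\ (1+t)^r\det G_\sigma\ <\ e^{tr}\,V_\ell .
$$
Thus $r-\ell<tr=r-k+1$, which means $\ell\ge k$. $\blacksquare$

## 3. Complements

Nothing in this section is needed for Theorem 1.

### 3.1. The constant and the stable rank

The constant $1/e$ in Theorem 1 cannot be replaced by a number larger than $1$. To see this, take $k=r=1$ and columns of equal length.

Theorem 1 also gives (1) up to the factor $1/e$, and hence the Bourgain–Tzafriri theorem. For $k\le\rho$, take $r=\lceil\sqrt{k\rho}\,\rceil$. Then $k\le r\le\operatorname{rank}A$, and
$$
\frac{r-k+1}{r}\ge1-\sqrt{k/\rho},\qquad
\frac{T_r}{\|A\|_F^2}\ge1-\frac{r-1}{\rho}\ge1-\sqrt{k/\rho}.
$$

### 3.2. Weights

Naor and Youssef also obtain a weighted form of their theorem [7, Section 3]. The same proof gives it.

**Proposition 3.** *Let $d_1,\dots,d_m>0$ and $1\le k\le r\le\operatorname{rank}A$. There is a set $\sigma$ of size $k$ such that, for all $x\in\mathbb R^\sigma$,*
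$$
\Bigl\|\sum_{j\in\sigma}x_j\frac{a_j}{d_j}\Bigr\|^2\ \ge\ \frac1e\cdot\frac{r-k+1}{r}\cdot\frac{T_r}{\sum_{i=1}^m d_i^2}\,\|x\|^2 .
$$

*Proof.* Scale $A$ so that $T_r=e\sum_i d_i^2$. For every orthogonal projection $P$ of rank less than $r$, inequality (2) gives an index $i$ with $\|a_i-Pa_i\|^2\ge e\,d_i^2$. Hence (3) holds for the Gram matrix of the vectors $a_i/d_i$. The last paragraph of the proof of Theorem 1 applies to this matrix unchanged. $\blacksquare$

### 3.3. A question of Naor and Youssef

Suppose the columns of $A$ are linearly independent. Let $\delta_j$ be the distance from $a_j$ to the span of the other columns, so that $\delta_j^{-2}=(G^{-1})_{jj}$. For $k=(1-\varepsilon)m$, Theorems 9 and 11 of [7] give sets of size $k$ satisfying, respectively,
$$
\|A_\sigma^{-1}\|\lesssim\frac1{\sqrt\varepsilon}\,\max_j\delta_j^{-1}
\qquad\text{and}\qquad
\|A_\sigma^{-1}\|\lesssim\frac1\varepsilon\Bigl(\frac1m\sum_j\delta_j^{-2}\Bigr)^{1/2}.
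$$
Naor and Youssef ask whether the better factors of these two bounds can be combined. They can, since the next proposition gives
$$
\|A_\sigma^{-1}\|\le\sqrt{\frac e\varepsilon}\,\Bigl(\frac1m\sum_j\delta_j^{-2}\Bigr)^{1/2}.
$$

**Proposition 4.** *Let $G$ be a positive definite $m\times m$ matrix and let $1\le k\le m$. There is a set $\sigma$ of size $k$ such that*
$$
\lambda_{\min}(G_\sigma)\ge\frac{m-k+1}{e\,\operatorname{tr}(G^{-1})}.
$$

*Proof.* In the proof of Lemma 2 we may subtract a different number $t_j>0$ at each index $j$. The conclusion becomes
$$
M_\sigma\succ\operatorname{diag}(t_j)_{j\in\sigma},\qquad
\det M\le\det M_\sigma\prod_j(1+t_j), \tag{4}
$$
where the product is over all indices of $M$.

Let $t=(m-k+1)/(e\operatorname{tr}(G^{-1}))$. Let $D$ be the positive diagonal matrix with $D_{jj}^2=e\,(G^{-1})_{jj}$. Apply (4) with $M=DGD$ and $t_j=tD_{jj}^2$. Then $\sum_jt_j=m-k+1$, and the first part of (4) says that $G_\sigma\succ tI$.

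Every diagonal entry of $M^{-1}$ equals $1/e$. The second part of (4), Jacobi's identity for complementary minors and Hadamard's inequality give
$$
e^{-(m-k+1)}<\prod_j(1+t_j)^{-1}\le\frac{\det M_\sigma}{\det M}
=\det\bigl((M^{-1})_{\sigma^c}\bigr)\le e^{-(m-|\sigma|)} .
$$
Hence $|\sigma|\ge k$, and any $k$-element subset of $\sigma$ will do. $\blacksquare$

### 3.4. An algorithm

One need not find a set of exactly maximal volume. Normalize $A$ and define $t$ as in the proof of Theorem 1. Starting from the empty set, alternate the following steps.

1. **Grow.** Repeatedly add the column farthest from the span of the current columns, until the current set $\tau$ has size $r$.
2. **Prune.** Run the procedure of Lemma 2 on $G_\tau$, obtaining $\sigma\subseteq\tau$. If $|\sigma|\ge k$, output any $k$ of its elements. Otherwise grow again from $\sigma$.

Any output satisfies Theorem 1, because $G_\sigma\succ tI$. We show that there are at most $4t^{-2}\log m\le4r^2\log m$ unsuccessful rounds.

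In an unsuccessful round, $r-|\sigma|\ge tr$. Each added column multiplies the Gram determinant by at least $e$, so the next set $\tau'$ satisfies
$$
\det G_{\tau'}\ge e^{tr}\det G_\sigma\ge e^{tr}(1+t)^{-r}\det G_\tau\ge e^{rt^2/4}\det G_\tau .
$$
Here we used $t-\log(1+t)\ge t^2/4$ for $0<t\le1$.

By (2) with $j$ in place of $r$, the $j$th column chosen in the first round multiplies the Gram determinant by at least $T_j/m\ge s_j^2/m$. The first set $\tau$ therefore has $\det G_\tau\ge m^{-r}s_1^2\cdots s_r^2$. By the min–max principle, every set of size $r$ has $\det G_\tau\le s_1^2\cdots s_r^2$. So the determinant can grow by a total factor of at most $m^r$, which gives the stated bound on the number of rounds.

Given $T_r$, the algorithm thus finds the set in Theorem 1 deterministically, in polynomially many real arithmetic operations and comparisons.

### 3.5. Related ideas

The two-way split at each index in Lemma 2 resembles the inductive proof of the Sauer–Shelah lemma, recalled in [7, Section 2.4]. The quantities $\det(G_\sigma-tI)$ are, up to sign, values of the characteristic polynomials studied in [5, 6], and Ravichandran [6] also deletes indices one at a time, guided by a barrier function. Determinants serve as proxies for spectral constraints in recent work on other problems as well, for example [10, 11]. None of the results of these papers is used in our proofs.

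## References

1. J. Bourgain and L. Tzafriri, *Invertibility of "large" submatrices with applications to the geometry of Banach spaces and harmonic analysis*, Israel J. Math. 57 (1987), 137–224.
2. R. Vershynin, *John's decompositions: selecting a large part*, Israel J. Math. 122 (2001), 253–277.
3. D. A. Spielman and N. Srivastava, *An elementary proof of the restricted invertibility theorem*, Israel J. Math. 190 (2012), 83–91.
4. P. Youssef, *Restricted invertibility and the Banach–Mazur distance to the cube*, Mathematika 60 (2014), 201–218.
5. A. W. Marcus, D. A. Spielman and N. Srivastava, *Interlacing families III: Sharper restricted invertibility estimates*, Israel J. Math. 247 (2022), 519–546.
6. M. Ravichandran, *Principal submatrices, restricted invertibility and a quantitative Gauss–Lucas theorem*, arXiv:1609.04187.
7. A. Naor and P. Youssef, *Restricted invertibility revisited*, in *A Journey Through Discrete Mathematics*, Springer, 2017, 657–691; arXiv:1601.00948.
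8. J. Xie, *A note on restricted invertibility with weighted columns*, arXiv:2005.01070.
9. A. A. Giannopoulos, *A proportional Dvoretzky–Rogers factorization result*, Proc. Amer. Math. Soc. 124 (1996), 233–241.
10. *A proof of the Matrix Spencer Conjecture*, arXiv:2608.28816.
11. *A deterministic polynomial-time algorithm for the Bilu–Linial signing problem on bipartite graphs*, arXiv:2610.09972.
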